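# Amplitudes of the confluent singularities of the Callan-Symanzik β-function in O(N) models

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how the Callan-Symanzik $\beta$-function of the continuum O($N$) $\phi^4$ theory behaves at its zero $g^*$, for $2<d<4$.

Its leading singularity at order $1/N$ is a superposition of terms whose exponents coincide at $N=\infty$, and so far only the sum of their amplitudes has been known. We separate these terms and obtain each amplitude in closed form. There are three of them, with exponents $1+1/\Delta$, $(2-\eta)/\omega$ and $2/\omega$. None is due to a subleading irrelevant operator.

In three dimensions the amplitudes have finite limits as $N\to\infty$. In natural units these are $-52/(15\pi^2)$, $13/(150\pi^2)$ and $3/(10\pi^2)$.

We also show that the two hypotheses used to argue that the $\beta$-function is analytic fail separately. The bare mass is not a scaling field, and the continuum theory couples to the irrelevant operators of dimension six.

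## I. Introduction

The critical behavior of O($N$) models is described by the action

$$
S=\int d^dx\left[\frac12(\partial\phi)^2+\frac12m_0^2\phi^2+\frac{g_0}{4!}(\phi^2)^2-h\cdot\phi\right].
\tag{1}
$$

In the fixed-dimension approach [2,3] one expands in the zero-momentum four-point coupling $g$, locates the zero $g^*$ of the resummed $\beta$-function, and evaluates the exponents there. The convergence of this procedure depends on the regularity of the renormalization-group (RG) functions at $g^*$.

Nickel [4] argued that these functions have confluent singularities, and Sokal [5] reached the same conclusion from the geometry of Wilson's flow. The opposite view [6] rests on two hypotheses, which we state as they are formulated in Ref. [1]:

- **(H1)** The continuum theory couples only to the leading irrelevant scaling field.
- **(H2)** The variable $m_0^2-m_{0c}^2$ is itself a scaling field.

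Pelissetto and Vicari [1] analyzed the $O(1/N)$ $\beta$-function of Ref. [7] and found a term $(g^*-g)^{2/(4-d)}$. In $d=3$ it turns into a logarithm, as in the Abe-Hikami anomaly [8]. Several RG exponents tend to $2/(4-d)$ as $N\to\infty$, so they obtained only a sum of amplitudes and could not tell which hypothesis fails. They estimated that the individual amplitudes require the $\beta$-function to $O(1/N^3)$.

Calabrese *et al.* [9] treated $d=2$. They noted that the analytic background of the susceptibility produces a further singularity. For the two-dimensional lattice Ising model they also suggested a gradient term in the magnetic scaling field. Later discussions [10] list the allowed exponents and rely on the summed amplitude of Ref. [1]. Related logarithms in other three-dimensional quantities were found by Lawrie and Lee [11]. To our knowledge, the individual amplitudes have not been computed.

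In this paper we compute them without going beyond order $1/N$. Terms that are degenerate in $g$ depend differently on the magnetic field and on the momentum. They can therefore be read off separately from the free energy in a field and from the two-point function. The general result is Eq. (23). In three dimensions, with $y=1-g/g^*$, it gives

$$
\frac{\beta(g)}{g^*}=-\omega y+\Big(1+\frac{77}{25\pi^2}\Big)y^2-\frac{52}{15\pi^2}\,y^{1+1/\Delta}+\frac{13}{150\pi^2}\,y^{(2-\eta)/\omega}+\frac{3}{10\pi^2}\,y^{2/\omega}+\dots
\tag{2}
$$

The numerical coefficients hold up to $O(1/N)$, and the omitted terms have exponents that tend to 3 or more as $N\to\infty$. We also show that (H1) and (H2) are both false.

Our framework is that of Ref. [1]. We assume Wegner's form of the corrections to scaling and compute its coefficients in the $1/N$ expansion. The results therefore concern large $N$.

The plan is the following.

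Sec. II fixes the notation.

Sec. III expresses the singular terms of $\beta(g)$ through the nonlinear scaling fields, for any $N$.

Sec. IV determines these fields at order $1/N$.

Sec. V gives the amplitudes, in generic dimension and in the anomalous dimensions that include $d=3$.

Sec. VI contains our conclusions.

The asymptotic expansion of the integrals is derived in App. A, and the coefficients are computed in App. B.

## II. Definitions and notations

We set $\epsilon=4-d$, $q=2/\epsilon$, $\Delta=\omega\nu$, $\tau=m_0^2-m_{0c}^2$, and $\int_k=\int d^dk/(2\pi)^d$. The free-energy density and the two-point function of the symmetric phase define $\chi$, $\chi_4$ and $m=1/\xi$:

$$
F(h)=F(0)-\frac{\chi}{2}h^2-\frac{\chi_4}{4!}(h^2)^2+\dots,\qquad
G(Q)=\chi\,[1-Q^2/m^2+\dots].
\tag{3}
$$

The coupling is $g=-\chi_4m^d/\chi^2$, and $\beta(g)=m\,\partial g/\partial m$ at fixed $g_0$.

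For large $N$ we use $u=3/(Ng_0)$, $t=u\tau$, and the dimensionally regularized integrals

$$
T(\sigma)=\int_k\frac1{k^2+\sigma},\qquad
I(k,\sigma)=\frac12\int_{k'}\frac1{(k'^2+\sigma)\,[(k'+k)^2+\sigma]} .
\tag{4}
$$

We also need the constants

$$
\zeta=\frac{\Gamma(d/2-1)^2}{\Gamma(d-2)},\qquad
I_d=\frac{\zeta\,\Gamma(\epsilon/2)}{2(4\pi)^{d/2}},\qquad
K=\frac{4}{\zeta\,\Gamma(d/2)\Gamma(\epsilon/2)} .
\tag{5}
$$

Then $I(k,0)=I_dk^{-\epsilon}$, and for radial integrands $\int_k=KI_d\int k^{d-1}dk$. In $d=3$ one has $\zeta=\pi$ and $K=8/\pi^2$. The crossover scale $\Lambda$ is defined by $u=I_d\Lambda^{-\epsilon}$. It is not a cutoff.

At $N=\infty$ and $h=0$,

$$
g=\frac{g^*}{1+\Theta},\qquad
\Theta=\zeta\Big(\frac m\Lambda\Big)^{\epsilon},\qquad
\chi=\frac1{m^2},\qquad
\tau=m^2\Big[1+\frac{2}{(d-2)\Theta}\Big].
\tag{6}
$$

To order $1/N$ the exponents are [12]

$$
\eta=\frac{\epsilon K}{dN},\qquad
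\frac1\nu=d-2+\frac{2(d-1)(d-2)K}{dN},\qquad
\omega=\epsilon-2(d-1)^2\eta .
\tag{7}
$$

## III. Non-analytic terms at the critical point

According to the RG [13,14], the generating functional of the connected correlations has the form

$$
W=W_s[u_h;u_t,u_\omega,s_j]+\int d^dx\,\Big[f(\tau)+\tfrac12Bh^2+\dots\Big].
\tag{8}
$$

Here $W_s$ is scale covariant and can be expanded in the irrelevant fields. The leading irrelevant field is $u_\omega$, and the $s_j$ are the subleading ones, with exponents $\omega_j$. The scaling fields are local and regular in $\tau$ and $h$:

$$
\begin{aligned}
u_t&=\tau(1+c_t\tau+\dots),\qquad
u_\omega=u_\omega^0(1+c_\omega\tau+\dots),\\
u_h&=(1+c_h\tau)\,h+C\,\partial^2h+\dots
\end{aligned}
\tag{9}
$$

Hypothesis (H1) states that all the $s_j$ vanish. Hypothesis (H2), as it is used to exclude corrections $\tau^{\Delta+k}$, requires $c_t=c_\omega=0$. The constants $B$ and $C$ are those discussed in Ref. [9].

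Eqs. (8) and (9) give

$$
G(Q)=(1+c_h\tau-CQ^2)^2\,G_s(Q)+B+\dots
\tag{10}
$$

The factor $1+c_h\tau$ cancels in $g$. The constant $C$ adds $2C$ to $\xi^2$. The constant $B$ is added to $\chi$ and leaves $\chi\xi^2$ unchanged. Since $g\propto\chi^{-2}\xi^{-d}$, we obtain

$$
\frac g{g^*}=\Phi(u_\omega m^\omega,\,s_jm^{\omega_j})-\frac{\epsilon B}{2\chi}-d\,Cm^2+\dots,
\tag{11}
$$

where $\Phi$ has a Taylor expansion with $\Phi(0)=1$.

Let $z\propto u_\omega^0m^\omega$ be normalized so that $g/g^*=1-z+\dots$. Since $\tau\sim m^{1/\nu}$ and $\chi\sim m^{-2+\eta}$, Eq. (11) contains the three terms

$$
A_1z^{p_1}\simeq-c_\omega\tau z,\qquad
A_2z^{p_2}\simeq-\frac{\epsilon B}{2\chi},\qquad
A_3z^{p_3}\simeq-d\,Cm^2,
\tag{12}
$$

with exponents

$$
p_1=1+\frac1\Delta,\qquad p_2=\frac{2-\eta}{\omega},\qquad p_3=\frac2\omega .
\tag{13}
$$

We now use $\beta=\omega z\,dg/dz$ and eliminate $z$ in favor of $y=1-g/g^*$. The result is

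$$
\frac{\beta(g)}{g^*}=-\omega y+\alpha y^2+\dots+\sum_{i=1}^3b_i\,y^{p_i}+\sum_jb_j'\,y^{\omega_j/\omega}+\dots,
\qquad b_i=\omega(p_i-1)A_i .
\tag{14}
$$

At $N=\infty$ all three $p_i$ equal $q$, and no other non-analytic term has this exponent. To see this, let $\sigma$ be the auxiliary field conjugate to $\phi^2$. The scalar singlet primaries that follow $\sigma$ and $\sigma^2$ are $\sigma^3$ and $\sigma\partial^2\sigma$, of dimension six, and the square of the stress tensor, of dimension $2d$ [15]. Hence $\omega_j\ge\min(6-d,d)>2$. By power counting, the terms omitted in Eqs. (8) and (9) also give corrections to $g$ that are smaller than $m^2$.

In Ref. [1] two exponents $\omega_j=2$ were associated with the operators $(\partial^2\phi)^2$ and $\sigma(\partial\phi)^2$ of Ref. [12]. These operators are redundant in the sense of Wegner [13]. With $\mathcal E=(\sigma-\partial^2)\phi$ one has, up to total derivatives,

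$$
(\partial^2\phi)^2=\sigma^2\phi^2-2\sigma\phi\cdot\mathcal E+\mathcal E^2,\qquad
\sigma(\partial\phi)^2=\big(\tfrac12\partial^2\sigma-\sigma^2\big)\phi^2+\sigma\phi\cdot\mathcal E .
$$

Both vanish by the fixed-point equations of motion $\mathcal E=0$ and $\phi^2=0$. Away from the fixed point these equations read $\mathcal E=h$ and $\phi^2=2Nu(\sigma-\tau)$. The two operators then only modify $B$, $C$, $c_\omega$ and the couplings of dimension six, which we have already included.

## IV. Scaling fields in the large-N limit

In this section $q$ is not an integer.

### A. Free energy

In terms of $\sigma$, the mass and interaction terms of Eq. (1) become $\frac12\sigma\phi^2-\frac N2u\sigma^2+Nt\sigma$. We take $h^2=O(N)$ and integrate over $\phi$. This gives $F=NF_0+F_1+O(1/N)$, where $F_0$ is the stationary value of

$$
\frac12\int_k\ln(k^2+\sigma)-\frac{h^2}{2N\sigma}-\frac u2\sigma^2+t\sigma .
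\tag{15}
$$

With $\rho=h^2/(N\sigma^2)$, the saddle-point equation and the Gaussian correction are

$$
T(\sigma)+\rho=2u(\sigma-\tau),\qquad
F_1=\frac12\int_k\ln\Big[u+I(k,\sigma)+\frac{\rho}{k^2+\sigma}\Big].
\tag{16}
$$

The critical limit is $u\to0$ at fixed $\sigma$ and $\rho$. As shown in App. A, $F_1$ then consists of two parts.

The first part is a series in integer powers of $u$, together with the logarithms that produce the exponents (7). It is the $1/N$ correction to $W_s$.

The second part comes from $k\sim\Lambda$ and carries non-integer powers of $u$. Apart from a shift of the critical point, its leading term is

$$
\kappa\Big\{u\big[P_0\sigma^3+P_1\tau\sigma^2+P_2\tau^2\sigma+P_3\tau^3\big]+\rho\sigma\Big[P_4\sigma+\frac4d\tau\Big]\Big\},
\qquad
\kappa=\frac{\pi K}{2\epsilon\Lambda^2\sin\pi q}.
\tag{17}
$$

The coefficients, computed in App. B, are

$$
\begin{aligned}
P_0&=\frac{4(4-d)(12-10d+d^2+4d^3-d^4)}{3d(d+2)}, &
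P_1&=\frac{4(d^4-6d^3+3d^2+16d-20)}{d(d+2)},\\
P_2&=\frac{8(d-2)^2}{d(4-d)},\qquad P_3=\frac{8(d-2)}{3(4-d)^2}, &
P_4&=\frac{-2d^3+13d^2-6d-32}{d(d+2)} .
\end{aligned}
\tag{18}
$$

At $N=\infty$, Eq. (15) is exactly scale covariant. The scaling fields are then $t$, $u$ and $h$, and $c_t$, $c_\omega$, $c_h$, $B$, $C$, $s_j$ all vanish. At order $1/N$ they therefore act as first-order perturbations of Eq. (15). Let $s$ be the coupling of a term $Ns\sigma^3$ in the action. Because Eq. (15) is stationary in $\sigma$, the change of the free energy is, up to a regular function of $\tau$,

$$
N\Big[u\,c_t\tau^2\sigma-\frac u2c_\omega\tau\sigma^2-c_h\tau\rho\sigma-\frac B2\rho\sigma^2+s\sigma^3\Big].
\tag{19}
$$

The six monomials in Eq. (17) are linearly independent functions of $\sigma$ and $\tau$. Indeed $\rho=2u(\sigma-\tau)-T(\sigma)$, and $T\propto\sigma^{d/2-1}$ is not a polynomial. The comparison of Eqs. (17) and (19) thus has the unique solution

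$$
c_t=\frac{\kappa P_2}{N},\quad
c_\omega=-\frac{2\kappa P_1}{N},\quad
c_h=-\frac{4\kappa}{dN},\quad
B=-\frac{2\kappa P_4}{N},\quad
s=\frac{\kappa uP_0}{N}.
\tag{20}
$$

### B. Two-point function

The constant $C$ has no effect in a uniform field, so we obtain it from $G(Q)$ at $h=0$. Up to terms independent of $Q$,

$$
G(Q)^{-1}=Q^2+\frac1N\int_k\frac1{u+I(k,\sigma)}\,\frac1{(k+Q)^2+\sigma}.
$$

The part of this expression proportional to $\kappa$ is (App. B)

$$
\frac{2\kappa}{N}\Big\{-\frac{\epsilon(6-d)}{d(d+2)}Q^4+\frac2d\Big[\big((6-d)(d-2)-2\big)\sigma+2\tau\Big]Q^2\Big\}.
\tag{21}
$$

Eq. (10), with $G_s=1/(Q^2+\sigma)$, requires it to equal $(2C-B)Q^4+2[(C-B)\sigma-c_h\tau]Q^2$. The $Q^4$ term gives

$$
C=-\frac{2\kappa P_5}{N},\qquad P_5=\frac{(d-2)(2+5d-d^2)}{d(d+2)} .
\tag{22}
$$

No freedom is left in the $Q^2$ term, which therefore tests Eqs. (8) and (9) in two ways. Its $\tau$ part must reproduce $c_h$ of Eq. (20). Its $\sigma$ part requires $P_4-P_5=[(6-d)(d-2)-2]/d$. Both conditions hold identically in $d$.

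## V. Amplitudes of the singularities

### A. Generic dimension

We insert Eqs. (20) and (22) in Eq. (12). To leading order, Eq. (6) gives $z=\Theta$, $\tau z\simeq2m^2/(d-2)$ and $m^2/\Lambda^2=(z/\zeta)^q$, while $\omega(p_i-1)=d-2$. To leading order in $1/N$ we therefore have

$$
\boxed{\;b_i=\frac{\pi K}{2\epsilon N\,\zeta^{\,q}}\;\frac{R_i}{\sin\pi p_i}\;}
\tag{23}
$$

where $R_1=4P_1$, $R_2=(d-2)\epsilon P_4$ and $R_3=2d(d-2)P_5$. Explicitly,

$$
\begin{aligned}
R_1&=\frac{16(d^4-6d^3+3d^2+16d-20)}{d(d+2)},\\
R_2&=\frac{(d-2)(4-d)(-2d^3+13d^2-6d-32)}{d(d+2)},\\
R_3&=\frac{2(d-2)^2(2+5d-d^2)}{d+2}.
\end{aligned}
\tag{24}
$$

For non-integer $q$ it makes no difference at this order whether the sine contains $q$ or $p_i$. We show in Sec. V B that with $p_i$ the formula also holds for integer $q$.

The sum of the three terms must reproduce the known $O(1/N)$ singularity. Eq. (24) gives

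$$
R_1+R_2+R_3=\frac{9d^3-58d^2+80d-32}{d}.
\tag{25}
$$

In our normalization, the amplitude obtained in Ref. [1] from the integral representation of $\beta(g)$ is Eq. (23) with $R_i$ replaced by

$$
-\frac{9d^4-112d^3+428d^2-512d+192}{d(6-d)} .
$$

The numerator factorizes as $(d-6)(9d^3-58d^2+80d-32)$, so the two results agree for all $d$.

Let us now examine the signs. With $d=2+\delta$, the quartic in $R_1$ equals $-8-12\delta-\delta^2(9-2\delta-\delta^2)$, which is negative for $0<\delta<2$. Thus $R_1<0$ and $R_3>0$ throughout $2<d<4$. The cubic in $R_2$ is increasing in this interval and vanishes only at $d\approx2.36$. Apart from this one point, all three singularities are present at leading order.

Since $c_t$ and $c_\omega$ do not vanish, **(H2) is false**. Moreover, $b_2$ and $b_3$ are not controlled by either hypothesis. Even together, (H1) and (H2) would not make $\beta(g)$ analytic.

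### B. The dimensions $d=4-2/n$

Let $q=n$ be an integer, $n\ge2$. The pole of $\kappa$ now cancels against a pole of the integer-power series and leaves a logarithm. By App. A, the momenta above a scale $\mu\ll\Lambda$ contribute Eqs. (17) and (21) with

$$
\kappa\to\lambda L,\qquad L=\ln\frac\Lambda\mu,\qquad
\lambda=\frac{(-1)^{n+1}K}{2\Lambda^2}=\frac{(-1)^{n+1}K}{2}\Big(\frac u{I_d}\Big)^n .
\tag{26}
$$

The coefficients of $L$ give the $O(1/N)$ flow equations for the couplings of the theory below $\mu$. Let $Z$ be the running normalization of $h$. To lowest order in $\tau$,

$$
\begin{aligned}
\frac{d\ln u}{dL}&=\epsilon-\omega-\frac{2P_1}{N}\lambda\tau, &
\frac{d\ln t}{dL}&=\frac1\nu-d+2+\frac{P_2}{N}\lambda\tau,\\
\frac{d\ln Z}{dL}&=-\frac\eta2-\frac{4}{dN}\lambda\tau, &
\frac{dB}{dL}&=-\frac{2P_4}{N}Z^2\lambda,\qquad
\frac{dC}{dL}=-\frac{2P_5}{N}\lambda .
\end{aligned}
\tag{27}
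$$

Here $\lambda$ and $\tau=t/u$ are evaluated with the running couplings. At $L=0$ the couplings have their $N=\infty$ values, up to $O(1/N)$.

The linear terms of the flow imply that $\lambda\tau$, $Z^2\lambda$ and $\lambda$ grow as $e^{\omega(p_i-n)L}$, with $i=1,2,3$ respectively. From Eq. (7),

$$
\begin{aligned}
\omega(p_1-n)&=2(d-1)(d-2)\frac KN,\\
\omega(p_2-n)&=\frac{4(d-1)^2-\epsilon}{d}\,\frac KN,\qquad
\omega(p_3-n)=\frac{4(d-1)^2}{d}\,\frac KN .
\end{aligned}
\tag{28}
$$

All three rates are positive. Integrating the equation for $C$, for instance, gives

$$
C(L)=-\frac{2P_5}{N}\,\frac{\lambda(L)-\lambda(0)}{\omega(p_3-n)}+O(1/N).
$$

The term containing $\lambda(L)$ depends only on the running $u$. At $\mu\sim m$ it contributes to the analytic term $z^n$ of $\Phi$. The term containing $\lambda(0)$ is RG invariant and is the constant $C$ of Eq. (9).

The other four equations are integrated in the same way. Hence Eqs. (20) and (22) for $c_t$, $c_\omega$, $c_h$, $B$ and $C$ remain valid after the replacement

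$$
\kappa\to-\frac{\lambda(0)}{\omega(p_i-n)}\simeq\frac{\pi K}{2\epsilon\Lambda^2\sin\pi p_i}.
$$

Here $i=1$ for $c_t$, $c_\omega$ and $c_h$, $i=2$ for $B$, and $i=3$ for $C$. This establishes Eq. (23) for integer $q$.

The amplitudes now have finite limits as $N\to\infty$:

$$
b_1=\frac{(-1)^nR_1}{4(d-1)(d-2)\zeta^n},\qquad
b_2=\frac{(-1)^n\,d\,R_2}{2[4(d-1)^2-\epsilon]\zeta^n},\qquad
b_3=\frac{(-1)^n\,d\,R_3}{8(d-1)^2\zeta^n}.
\tag{29}
$$

At fixed $y$, $\beta/g^*$ must still tend to $-\epsilon y(1-y)$. The coefficient of the analytic term $y^n$ is therefore shifted by $-(b_1+b_2+b_3)$.

In three dimensions $n=2$ and $(R_1,R_2,R_3)=(-416/15,\;13/15,\;16/5)$. The exponents and amplitudes are the following.

| Origin | Exponent $p_i$ | $b_i$ for $N\to\infty$ |
|---|---|---|
| Temperature dependence of $u_\omega$ | $2+\dfrac{32}{\pi^2N}$ | $-\dfrac{52}{15\pi^2}$ |
| Background of $\chi$ | $2+\dfrac{40}{\pi^2N}$ | $\dfrac{13}{150\pi^2}$ |
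| Gradient term of $u_h$ | $2+\dfrac{128}{3\pi^2N}$ | $\dfrac{3}{10\pi^2}$ |

The amplitudes add up to $-77/(25\pi^2)$, and Eq. (2) follows. The first singularity is the dominant one, having both the smallest exponent and the largest amplitude.

As a check, we re-expand Eq. (2) in $1/N$ at fixed $y$. The coefficient of $y^2\ln y$ is

$$
\sum_ib_i(p_i-2)=-\frac{284}{3\pi^4N}.
$$

Dividing by $g^*=48\pi/N$ and passing to the coupling $Ng/3$ gives $-71/(12\pi^5)$, the coefficient of the logarithm found in Ref. [1].

### C. Subleading irrelevant operators

Let us first take $q$ non-integer. By Eq. (20), the free energy contains the term $Ns\sigma^3$ even at $\tau=0$. It cannot be absorbed in $u_t$, $u_\omega$, $u_h$ or the background, and so it belongs to the scaling fields of dimension six. The quartic in $P_0$ has a single zero in $2<d<4$, at $d\approx3.79$. Away from this point **(H1) is false**.

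In the four-point coupling this term replaces $u$ by $u-6s\sigma$, so that $\delta g/g^*\simeq6sm^2\Theta/u$. It produces singularities of $\beta$ with exponents $\omega_j/\omega=q+1+O(1/N)$ and total amplitude

$$
\sum_{j\,:\ \text{dimension six}}b_j'=\frac{6\pi K\,P_0}{\epsilon N\zeta^{\,q}\sin\pi q}.
\tag{30}
$$

These lie one power of $y$ above the singularity of Ref. [1]. We have not divided the sum between the two operators of dimension six.

For integer $q$, the same step that led to Eq. (27) gives, at $\tau=0$,

$$
\frac{ds}{dL}=\frac1N\Big[P_0\,\lambda u+\text{terms linear in the couplings of dimension six}\Big].
$$

Suppose that all subleading scaling fields vanished. Each coupling of dimension six would then be a fixed multiple of $u^{n+1}\propto\lambda u$. The initial condition forces these multiples to be $O(1/N)$. Since $d\ln u/dL=O(1/N)$, the equation could then hold at order $1/N$ only if $P_0=0$.

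The zero of the quartic in $P_0$ is irrational, because the polynomial is monic up to sign and has no integer root in $(2,4)$. Thus (H1) fails in every dimension $d=4-2/n$. In particular it fails in $d=3$, where $P_0=8/5$.

### D. The function $\eta(g)$

The constant $c_h$ cancels in $g$ but not in $\eta(g)=m\,\partial\ln(\chi m^2)/\partial m$. By Eq. (10) it contributes $2c_h\tau/\nu$. Hence $\eta(g)$ contains the term

$$
-\frac{8\pi K}{d\,\epsilon N\zeta^{\,q}\sin\pi p_1}\;y^{1/\Delta},
\tag{31}
$$

which is more singular than any term of $\beta(g)$. In three dimensions its amplitude tends to $-2/(3\pi^2)$, although $\eta$ itself is of order $1/N$.

## VI. Conclusions

We have resolved the leading large-$N$ singularity of the Callan-Symanzik $\beta$-function into three terms and computed each amplitude for $2<d<4$. They originate in the temperature dependence of the leading irrelevant field, in the background of the susceptibility, and in the gradient term of the magnetic field. Their sum reproduces the result of Pelissetto and Vicari. In $d=3$ the logarithm of the $1/N$ expansion is the trace of three distinct powers with amplitudes of order one.

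Both hypotheses behind the analyticity conjecture fail. The subleading irrelevant operators do couple to the continuum theory, as Nickel and Sokal expected. They are not, however, the source of the leading singularity.

The exponents (13) hold for any $N$. For the three-dimensional Ising model, the bootstrap values [16] $\eta\approx0.0363$, $1/\nu\approx1.587$, $\omega\approx0.830$ and $\omega_2\approx3.90$ give

$$
p_1\approx2.91,\qquad p_2\approx2.37,\qquad p_3\approx2.41,\qquad \omega_2/\omega\approx4.7 .
$$

The same three terms thus precede the subleading operator there as well. Our calculation does not determine their amplitudes at such small $N$.

## Appendix A: Asymptotic expansion of the integrals

We separate the momenta of order $m$ from those of order $\Lambda$, as in the expansion by regions [17]. The association of such ultraviolet contributions with local operators goes back to Parisi [18].

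A Feynman parameter gives $I(k,\sigma)=I(0,\sigma)\,{}_2F_1(\epsilon/2,1;3/2;-k^2/4\sigma)$. We set $a=d-3$. The connection formula at infinity then yields

$$
I(k,\sigma)=I_dk^{-\epsilon}\Big(1+\frac{4\sigma}{k^2}\Big)^{a/2}+\frac{T(\sigma)}{k^2}\,{}_2F_1\Big(1,\frac12;\frac d2;-\frac{4\sigma}{k^2}\Big).
\tag{A1}
$$

Let us define

$$
x=(k/\Lambda)^\epsilon,\qquad w=\frac1{1+x},\qquad \bar w=1-w,\qquad r=2(\sigma-\tau),\qquad \varrho=\rho/u .
$$

The saddle-point equation reads $T+\rho=ur$, and $1/(u+I_dk^{-\epsilon})=\bar w/u$. The argument of the logarithm in Eq. (16) is therefore $(u+I_dk^{-\epsilon})\big(1+\sum_{j\ge1}X_jk^{-2j}\big)$, with

$$
\begin{aligned}
X_1&=2a\sigma w+r\bar w,\\
X_2&=2a(a-2)\sigma^2w+\frac{\sigma}{d}(\epsilon\varrho-4r)\,\bar w,\\
X_3&=\frac43a(a-2)(a-4)\sigma^3w+\frac{\sigma^2}{d(d+2)}\big[48r-(d+8)(6-d)\varrho\big]\bar w .
\end{aligned}
\tag{A2}
$$

We write $\ln\big(1+\sum_jX_jk^{-2j}\big)=\sum_jY_jk^{-2j}$. Each $Y_j$ is a polynomial in $w$.

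We now fix $\sigma$, $\rho$ and a sufficiently large $\mu$, and let $u\to0$. The region $k<\mu$ contributes a function analytic at $u=0$, because $I$ is bounded away from zero there.

For $k>\mu$, the combinations $r\bar w=(T+\rho)k^\epsilon w/I_d$ and $\varrho\bar w=\rho k^\epsilon w/I_d$ are regular at $u=0$. It follows that $Y_jk^{-2j}=O(k^{-j(d-2)})$ uniformly for $u\ge0$, and each derivative with respect to $u$ costs at most a factor $k^\epsilon$. If the sum over $j$ is truncated at a high enough order, the integral of the remainder has any prescribed number of continuous derivatives at $u=0$. All non-analytic terms therefore come from the individual $Y_j$.

For each of them we write $\int_\mu^\infty=\int_0^\infty-\int_0^\mu$, defining both pieces by analytic continuation. The second piece is a power series in $u$, since $x\propto u$. Where an exponent vanishes, the two pieces combine into a logarithm. The successive orders are as follows.

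**Order $j=1$.** The term $Y_1=X_1$ is linear in $\sigma$ and $\tau$. It only changes $m_{0c}^2$ and the regular part of $F$.

**Order $j=2$.** In $Y_2=X_2-X_1^2/2$, the term linear in $x$ gives a logarithm:

$$
\frac{KL}{2}\Big[2\Big(a^2-\frac4d\Big)u\sigma^2+4\Big(a+\frac2d\Big)t\sigma+\frac\epsilon d\rho\sigma\Big].
\tag{A3}
$$

This amounts to rescaling $u$, $t$ and $h$ in Eq. (15). It gives $\omega=\epsilon+2K(a^2-4/d)/N$, $1/\nu=d-2+2K(a+2/d)/N$ and $\eta=\epsilon K/(dN)$, in agreement with Eq. (7).

**Order $j=3$.** Here we need Euler's integral

$$
\int_0^\infty\frac{dk}{k}\,k^{-2-\epsilon}\,w^i\bar w^{\,l}
=\frac{\Gamma(l-q-1)\Gamma(i+q+1)}{\epsilon\,\Gamma(i+l)\,\Lambda^{2+\epsilon}}
\equiv\frac{\pi\,\langle w^i\bar w^{\,l}\rangle}{\epsilon\,\Lambda^{2+\epsilon}\sin\pi q}.
\tag{A4}
$$

Since $I_d\Lambda^{-\epsilon}=u$, the contribution to $F_1$ is $\kappa u\langle Y_3\rangle$.

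For $q=n$ a logarithm arises instead, from the coefficient of $x^{n+1}$. For $w^i$ this coefficient is $(-1)^{n+1}(n+2)_{i-1}/(i-1)!$, which equals $(-1)^{n+1}\langle w^i\rangle$. By linearity the same relation holds for any polynomial in $w$. This proves Eq. (26).

**Orders $j\ge4$.** These terms have higher degree in $\sigma$, $\tau$ and $\varrho$. They determine the coefficients omitted in Eqs. (8) and (9), and do not affect Eqs. (20) and (22).

The same argument applies to the integral for $G(Q)^{-1}$.

## Appendix B: Calculation of the coefficients

Eq. (A4) gives

$$
\begin{gathered}
\langle w\rangle=1,\qquad \langle\bar w\rangle=-1,\\
\langle w^2\rangle=q+2,\qquad \langle w\bar w\rangle=-(q+1),\qquad \langle\bar w^2\rangle=q,\\
\langle w^3\rangle=\tfrac12(q+2)(q+3),\qquad \langle w^2\bar w\rangle=-\tfrac12(q+1)(q+2),\\
\langle w\bar w^2\rangle=\tfrac12q(q+1),\qquad \langle\bar w^3\rangle=-\tfrac12q(q-1).
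\end{gathered}
$$

From $Y_3=X_3-X_1X_2+X_1^3/3$ we obtain

$$
\langle Y_3\rangle=D_0\sigma^3+D_1\sigma^2r+D_2\sigma r^2+D_3r^3+\varrho\sigma(E_0\sigma+E_1r),
$$

where

$$
\begin{aligned}
D_0&=\tfrac43a(a-2)(a-4)-4a^2(a-2)(q+2)+\tfrac43a^3(q+2)(q+3),\\
D_1&=-\frac{48}{d(d+2)}+2a(q+1)\Big(a-2-\frac4d\Big)-2a^2(q+1)(q+2),\\
D_2&=\frac{4q}{d}+aq(q+1),\qquad D_3=-\frac{q(q-1)}6,\\
E_0&=\frac{(d+8)(6-d)}{d(d+2)}+\frac{2a(6-d)}{d},\qquad E_1=-\frac2d .
\end{aligned}
$$

Substituting $r=2(\sigma-\tau)$ gives Eq. (17), with

$$
\begin{gathered}
P_0=D_0+2D_1+4D_2+8D_3,\qquad P_1=-2D_1-8D_2-24D_3,\\
P_2=4D_2+24D_3,\qquad P_3=-8D_3,\qquad P_4=E_0+2E_1 .
\end{gathered}
$$

With $a=d-3$ and $q=2/(4-d)$ these reduce to Eq. (18). In $d=3$, for example, $(D_0,\dots,D_3)=(0,\,-16/5,\,8/3,\,-1/3)$ and $(P_0,\dots,P_4)=(8/5,\,-104/15,\,8/3,\,8/3,\,13/15)$.

For the two-point function we use $1/(u+I)=(\bar w/u)(1-X_1/k^2+\dots)$. The $Q$-dependent part of the angular average of $1/[(k+Q)^2+\sigma]$ is

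$$
\frac{\epsilon}{d}\frac{Q^2}{k^4}+\frac{6-d}{d}\Big[\frac{\epsilon\,Q^4}{d+2}-2\sigma Q^2\Big]\frac1{k^6}+\dots
$$

The terms of order $k^{-6}$ in the product contribute

$$
\frac{2\kappa}{N}\Big\langle\frac{6-d}{d}\Big[\frac{\epsilon\,Q^4}{d+2}-2\sigma Q^2\Big]\bar w-\frac\epsilon dQ^2\big(2a\sigma w\bar w+r\bar w^2\big)\Big\rangle ,
$$

which is Eq. (21).
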